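\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Av}{\mathbf E}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CF}{\mathcal F}
\newcommand{\rD}{\mathrm D}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}

\title{Dimension-Free Convergence of the Path Sampling SPDE\\ for Nonlinear Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

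\begin{document}
\maketitle

\begin{abstract}
The law of a diffusion conditioned on noisy observations is the equilibrium of a Langevin SPDE on path space. We study how long this SPDE must be run when the signal has many locally interacting components and the observation window is long. We prove that one trajectory, started from a simulation which ignores the data, computes the posterior expectations of local functions of the observed quantities to any prescribed average accuracy, in a time that depends neither on the number of components nor on the length of the window. This holds for all signal-to-noise ratios outside a set of arbitrarily small measure. The drift is Lipschitz and dissipative. No convexity, weak coupling, gradient structure, mixing or translation invariance is assumed. The result also holds for a local Metropolis algorithm, whose cost is therefore linear in the size of the problem. Our bounds on the time are exponential or worse in the inverse accuracy.
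\end{abstract}

\section{Introduction}

Langevin dynamics replaces a sampling problem by the simulation of a diffusion. The equation
\[
 dx=-\nabla V(x)\,dt+\sqrt2\,dw
\]
preserves the density proportional to $e^{-V}$, and time averages along one solution approximate expectations under that density. Stuart, Voss and Wiberg \cite{SVW04} proposed to use this for the law of a conditioned diffusion, in which case the Langevin equation is a stochastic partial differential equation (SPDE). The proposal was made rigorous by Hairer, Stuart, Voss and Wiberg \cite{HSVW05} for Gaussian problems, including the Kalman--Bucy smoother, and in \cite{HSV07} for gradient drifts with linear observations. Unlike the Zakai equation, the SPDE has two independent variables whatever the dimension of the signal. For this reason it was suggested in \cite{HSV07} that the method should do well in high dimensions.

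Ergodicity does not decide whether this is so. A nonlinear smoothing distribution may have many modes, and bounds obtained by comparison with a Gaussian measure deteriorate exponentially with the number of components and the length of the window. The spectral gaps of \cite{HSV14} are uniform under mesh refinement for a fixed posterior, which is a different limit. Particle filters need exponentially many samples in high dimension \cite{SBBA08}, and for some non-local models MCMC from a cold start needs exponential time \cite{BMNW23}. For signals made of locally interacting components, as in data assimilation, dimension-free guarantees are known for weak interactions \cite{RvH15a,FS17}, for Gaussian posteriors \cite{MTM19}, and under a form of log-concavity \cite{TMM20}. Localised MCMC schemes are nevertheless used well outside these regimes, see for instance \cite{RCK26}.

In this paper we show that locality alone is enough. The signal is a system of diffusions indexed by a finite set $G\subset\Z^d$, with interactions of finite range and arbitrary strength, observed in white noise over a window $[0,T]$. The results are as follows.

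\begin{itemize}
\item For every $\eps>0$ there is a time $t_0$, independent of $G$ and $T$, after which the time averages of the SPDE approximate the posterior expectations of local functions of the observed quantities with average error at most $\eps$ (Theorem~\ref{T:main}). A set of signal-to-noise ratios of measure at most $\eps$ has to be left out. It arises from the values at which the Bayes risk itself drops abruptly.

\item For the posterior mean one can take $t_0=\exp\exp(\eps^{-C})$. If the window is bounded or the signal is contractive, one can take $t_0=\exp(\eps^{-C})$ (Theorem~\ref{T:mean}). These bounds are far too large to be of practical use. Their point is that the size of the problem does not appear in them.

\item The same holds for the preconditioned SPDE, and for a Metropolis algorithm which then needs only $O(|G|\,T)$ local updates (Theorem~\ref{T:metropolis}).
\end{itemize}

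The proof does not show that the SPDE mixes. Dissipation of entropy shows only that it comes close to equilibrium in each bounded region, given what lies outside. There may be many such local equilibria, since the prior and the posterior can both have several phases. The main step is to show that the data select the right one. If the sampler is in local equilibrium, then the residual between the data and the sample looks like white noise independent of the sample. The sample is thus a second possible source of the same data, and deconvolution shows that it has the local statistics of the true signal. It remains to see that the conditions outside a large region have little influence inside it, and this follows by counting the information they carry.

Several ingredients have a history. The use of entropy dissipation to show that limit points of a lattice dynamics are Gibbs measures is due to Holley \cite{Hol71} and Holley and Stroock \cite{HS81}. A related idea is used for slowly mixing chains in \cite{LMRRW24}. Lemma~\ref{L:sweep} is a quantitative, conditional form of the Gibbs variational principle \cite{Geo11}. The counting argument in Lemma~\ref{L:pin} follows \cite{Mon08,RvH15b,EM21}. The closest earlier result that we know is that of El Alaoui and Montanari \cite{EM21}. They consider independent discrete variables on an amenable graph, with noisy observations on the edges and a small fraction of the variables revealed, and show that exact computation in large balls approximates the posterior marginals. Here the prior is interacting and may itself be strongly dependent, nothing is revealed, and the statement concerns the Langevin dynamics itself.

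Section~\ref{S:problem} describes the model and states the results. Section~\ref{S:entropy} collects entropy estimates on path space. Local equilibrium is established in section~\ref{S:local} and identified in section~\ref{S:ident}, and the main theorems are proved in section~\ref{S:smoother}. Section~\ref{S:metropolis} treats the Metropolis algorithm and section~\ref{S:conc} concludes.

\medskip

Following \cite{HSVW05}, the signal is written in upper case and the sampler in lower case. The time of the signal is $u$ and the time of the sampler is $t$ or $\tau$. We write $H(\cdot\,|\,\cdot)$ for relative entropy, $I$ for mutual information and $\|\cdot\|$ for the $L^2$ norm of a path. Total variation is normalised so that Pinsker's inequality reads $\|\mu-\nu\|_\TV^2\le2H(\mu|\nu)$. Distances on lattices are taken in the supremum norm.

\section{The Smoothing Problem}
\label{S:problem}

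\subsection{Signal and Observations}

Let $d\ge0$, let $G\subset\Z^d$ be finite and let $T\ge1$ be an integer. For $v\in G$ and $u\in[0,T]$ consider the $\R^k$-valued processes
\begin{equation}\label{e:model}
 dX_v=f_v(X)\,du+dW_v,\qquad dY_v=\sqrt s\,h_v(X_v)\,du+dB_v,\qquad X_v(0)=Y_v(0)=0,
\end{equation}
where the $W_v$ and $B_v$ are independent standard Brownian motions. The signal-to-noise ratio $s$ lies in a fixed interval $[s_0,s_1]\subset(0,\infty)$. We write $P$ for the law of $(X,Y)$. The smoothing problem is to compute the conditional law of $X$ given $Y$.

\begin{assumption}\label{A}
There are an integer $\rho\ge1$ and a constant $M\ge1$ such that
\begin{itemize}
\item[a.] $f_v(x)$ depends only on the $x_w$ with $w$ within distance $\rho$ of $v$;
\item[b.] $f_v$ and $h_v$ are $C^1$, and $|f_v(0)|$, $|h_v(0)|$, $|\rD f_v|$ and $|\rD h_v|$ are bounded by $M$;
\item[c.] $\scal{x,f(x)}\le M|G|-|x|^2/M$ for all $x\in(\R^k)^G$.
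\end{itemize}
\end{assumption}

Examples are lattice reaction-diffusion systems with a Lipschitz double-well reaction term and any diffusion constant, and networks $f_v(x)=-x_v+\sum_wa_{vw}\tanh x_w$ with a bounded finite range matrix $a$, which need be neither small nor symmetric. Periodic boundary conditions are included, since a torus can be folded into a box at the price of doubling $\rho$. The functions $h_v$ may be degenerate or zero, so the observations may be partial.

We divide space-time into the \emph{cells} $c=(v,j)$ of
\[
 \Gamma=G\times\{0,\dots,T-1\}\subset\Z^{d+1},\qquad N=|\Gamma|=|G|\,T,
\]
and write $U_c$ for the set of cells within distance $\rho$ of $c$. For a path $x$, the \emph{observed quantity} in the cell $c=(v,j)$ is
\[
 z_c(r)=h_v\bigl(x_v(j+r)\bigr),\qquad r\in[0,1].
\]
It is denoted by $Z_c$ when $x=X$. A \emph{local observable} is a family $\phi=(\phi_c)_{c\in\Gamma}$ in which $\phi_c$ is a function of $(z_{c'})_{c'\in U_c}$, bounded by $1$ and $1$-Lipschitz for the $L^2$ norm. Larger neighbourhoods are covered by increasing $\rho$.

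\subsection{The Langevin Equation}

For smooth coefficients the Langevin equation of the smoothing problem is formally
\begin{equation}\label{e:SPDE}
\begin{split}
 \partial_tx&=\bigl(\partial_u+\rD f(x)^*\bigr)\bigl(\partial_ux-f(x)\bigr)-\tfrac12\nabla\operatorname{div}f(x)\\
 &\qquad+\sqrt s\,\rD h(x)^*\bigl(\partial_uY-\sqrt s\,h(x)\bigr)+\sqrt2\,\partial_tw,
\end{split}
\end{equation}
with $x(t,0)=0$ and $\partial_ux(t,T)=f(x(t,T))$, where $\partial_tw$ is space-time white noise. For linear $f$ and $h$ this is the equation of \cite[section~4]{HSVW05}, with the left end-point fixed. For general drifts it is singular (see \cite{Hai11}), and we interpret it through its Dirichlet form, as in \cite{AR91}.

Call $F(x,Y)$ a cylinder function if it is a $C_b^\infty$ function of finitely many $L^2$ scalar products of $x$ and $Y$ with fixed paths, and let $\rD F$ be its $L^2$ gradient in $x$. Put
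\begin{equation}\label{e:form}
 \CE(F)=\int\scal{\rD F,\CG\,\rD F}\,dP.
\end{equation}
The choice $\CG=\mathrm{Id}$ corresponds to \eqref{e:SPDE}. We also allow $\CG$ to be the covariance operator of the solution of $dX=-X\,du+dW$, $X(0)=0$, which corresponds to the preconditioned equation of \cite{HSVW05,HSV07}. For $g\in H^1$ with $g(0)=0$, Girsanov's theorem applied to the shift $X\mapsto X+\eps g$ gives
\[
 \E\scal{\rD F,g}=\E\Bigl[F\Bigl(\int_0^T\scal{\dot g-\rD f(X)g,dW}-\sqrt s\int_0^T\scal{\rD h(X)g,dB}\Bigr)\Bigr].
\]
The stochastic integrals belong to $L^2(P)$, so $\CE$ is closable. Its closure is a Dirichlet form, and the \emph{sampler} is the associated $P$-symmetric Markov process $(x(t),Y)$, in a jointly measurable version. Functions of $Y$ have zero energy, so the data stay fixed. We write $z(t)$ for the observed quantities of $x(t)$.

Fix a constant $K$. A law $Q$ of a pair $(x,Y)$ is \emph{admissible} if $Y$ has the same law under $Q$ as under $P$ and
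\[
 H(Q|P)\le KN.
\]
This asks for no knowledge of the posterior. We will see in Lemma~\ref{L:basic} that, if $K$ is large enough, it is satisfied when $x$ is a simulation of the signal which is independent of the data.

From now on $C$ denotes positive constants, changing from line to line, which depend only on the \emph{structural constants} $d,k,\rho,M,K,s_0,s_1$. In particular they do not depend on $G$ or $T$.

\subsection{Main Results}

The error of the sampler at time $t$ is
\[
 \err_t(\phi)=\frac1N\sum_{c\in\Gamma}\E\,\Bigl|\frac1t\int_0^t\phi_c\bigl(z(\tau)\bigr)\,d\tau-\E\bigl[\phi_c(Z)\bigm|Y\bigr]\Bigr|^2 .
\]

\begin{theorem}\label{T:main}
For every $\eps\in(0,\frac12)$ there is a time $t_0$, depending only on $\eps$ and the structural constants, with the following property. For every model satisfying Assumption~\ref{A} and every local observable $\phi$, there is a Borel set $\mathcal S$ of Lebesgue measure at most $\eps$ such that
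\[
 \err_t(\phi)\le\eps
\]
for all $s\in[s_0,s_1]\setminus\mathcal S$, all admissible initial laws and all $t\ge t_0$.
\end{theorem}

For the posterior mean we make the time explicit. The bound is better under the additional condition
\begin{equation}\label{e:C}
 T\le M,\qquad\text{or}\qquad\scal{x-x',f(x)-f(x')}\le-|x-x'|^2/M\quad\text{for all }x,x'.
\end{equation}

\begin{theorem}\label{T:mean}
For every $\eps\in(0,\frac12)$ and every model satisfying Assumption~\ref{A}, there is a Borel set $\mathcal S$ of Lebesgue measure at most $\eps$ such that
\begin{equation}\label{e:mean}
 \frac1N\sum_{c\in\Gamma}\E\,\Bigl\|\frac1t\int_0^tz_c(\tau)\,d\tau-\E[Z_c\,|\,Y]\Bigr\|\le\eps
\end{equation}
for all $s\in[s_0,s_1]\setminus\mathcal S$, all admissible initial laws and all $t\ge\exp\exp(\eps^{-C})$. If \eqref{e:C} holds, then $t\ge\exp(\eps^{-C})$ suffices.
\end{theorem}

When $h_v(x)=x$ these theorems concern the whole state, and \eqref{e:mean} says that the SPDE computes the nonlinear analogue of the Kalman--Bucy smoother.

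\begin{remark}\label{R:noise}
The exceptional set can be avoided by discarding a little information. Let
\begin{equation}\label{e:risk}
 V_c(s)=\E\Var\bigl(\phi_c(Z)\bigm|Y\bigr),\qquad V(s)=\frac1N\sum_cV_c(s)
\end{equation}
be the Bayes risk at ratio $s$. Given data at any ratio $s$, with $[s-\delta,s]\subset[s_0,s_1]$, choose $s'$ uniformly in $[s-\delta,s]$. With an independent Brownian motion $B'$, the process $Y'=\sqrt{s'/s}\,Y+\sqrt{1-s'/s}\,B'$ is an observation at ratio $s'$. This also shows that $V_c$ is non-increasing. Run the sampler on $Y'$ from an independent simulation of the signal. Its output is conditionally independent of $X$ given $Y'$, so its mean square error as an estimator of $\phi(Z)$ is $V(s')+\err_t(\phi)$. With probability at least $1-\eps/\delta$ over the choice of $s'$, this is at most $V(s-\delta)+\eps$ for $t\ge t_0$.
\end{remark}

\section{Entropy on Path Space}
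\label{S:entropy}

In this section we write $P$ as a finite range Gibbs measure on $\Gamma$ with a product reference measure. For $c=(v,j)$ and $r\in[0,1]$ set
\[
 \sigma_c(r)=x_v(j+r)-(1-r)x_v(j),\qquad y_c(r)=Y_v(j+r)-Y_v(j).
\]
These are continuous paths starting at $0$. The change of variables is inverted by
\begin{equation}\label{e:inverse}
 x_v(j+r)=(1-r)\,\sigma_{(v,j-1)}(1)+\sigma_{(v,j)}(r),
\end{equation}
with $\sigma_{(v,-1)}=0$, and we identify $(x,Y)$ with $(\sigma,y)$. Let $\omega$ be Wiener measure on $C([0,1],\R^k)$, and let $R$ be the law under which all the $\sigma_c$ and $y_c$ are independent with law $\omega$. For $A\subset\Gamma$ we write $Q_A$ for the marginal of $Q$ on $(\sigma_c,y_c)_{c\in A}$.

Order the cells and let $\mathsf h_c\ge0$ be the term belonging to $c$ in the chain rule for $H(Q|R)$. Since $R$ is a product, conditioning on fewer of the preceding cells can only decrease this term. Hence we have Shearer's inequality in the form
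\begin{equation}\label{e:shearer}
 H(Q_A|R_A)\le\sum_{c\in A}\mathsf h_c,\qquad\sum_{c\in\Gamma}\mathsf h_c=H(Q|R).
\end{equation}
The same argument applies conditionally on $y$. If $J_Q(A)$ is the expected relative entropy of $Q(\sigma_A\in\cdot\,|\,y)$ with respect to $\omega^A$, there are $\mathsf j_c\ge0$ with
\begin{equation}\label{e:shearer2}
 J_Q(A)\le\sum_{c\in A}\mathsf j_c,\qquad\sum_{c\in\Gamma}\mathsf j_c=J_Q(\Gamma)\le H(Q|R).
\end{equation}
Call a family $(F_c)$ \emph{tame} if $F_c$ depends only on the variables in $U_c$ and $R(e^{|F_c|/C})\le2$. The entropy inequality and \eqref{e:shearer} then give
\begin{equation}\label{e:tame}
 Q|F_c|\le C\bigl(1+H(Q_{U_c}|R_{U_c})\bigr),\qquad\sum_cQ|F_c|\le C\bigl(N+H(Q|R)\bigr).
\end{equation}
Finally, let $\Pi_m$ be the orthogonal projection onto the paths which, in each cell, are constant on the $m$ intervals of length $1/m$.

\begin{lemma}\label{L:basic}
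\begin{itemize}
\item[a.] One has $P=e^{-\Phi}R$, where $\Phi=\sum_c\Phi_c$ and $(\Phi_c)$ is tame.
\item[b.] Every law $Q$ satisfies $H(Q|R)\le C(N+H(Q|P))$.
\item[c.] Every admissible law $Q$ satisfies
\begin{equation}\label{e:moments}
 \sum_cQ\|z_c\|^2\le CN,\qquad\sum_cQ\|z_c-\Pi_mz_c\|\le CNm^{-1/4}.
\end{equation}
\item[d.] The product of the laws of $X$ and $Y$ is admissible once $K$ exceeds a constant depending only on the other structural constants.
\end{itemize}
\end{lemma}

\begin{proof}
Under $P$ we have $d\sigma_c=b_c\,dr+dW_v$ with $b_c(r)=f_v(x(j+r))+x_v(j)$. The drifts are adapted and of linear growth, so Girsanov's theorem gives $P=e^{-\Phi}R$ with
\begin{equation}\label{e:Phi}
 \Phi_c=-\int_0^1\scal{b_c,d\sigma_c}+\frac12\|b_c\|^2-\sqrt s\int_0^1\scal{z_c,dy_c}+\frac s2\|z_c\|^2 .
\end{equation}
By \eqref{e:inverse} this involves only the variables in $U_c$. Under $R$ the suprema of $|b_c|$ and $|z_c|$ have $L^p$ norms at most $C\sqrt p$. The constant in the Burkholder--Davis--Gundy inequality is also at most $C\sqrt p$, so $\|\Phi_c\|_{L^p(R)}\le Cp$ for $p\ge2$. This proves a.

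For b we use F\"ollmer's representation \cite{Fol85,Leh13}. If $H(Q|P)<\infty$, then under $Q$ the pair $(W,B)$ is a Brownian motion plus an adapted drift $\beta$, with $\E\|\beta\|^2=2H(Q|P)$. Conversely, the law of a Brownian motion plus an adapted drift has relative entropy, with respect to Wiener measure, at most half the expected squared norm of the drift. It\^o's formula and Assumption~\ref{A}.c give
\[
 \frac d{du}\E|x(u)|^2\le-\frac1M\E|x(u)|^2+C|G|+M\,\E|\beta(u)|^2
\]
under $Q$. Therefore $\E\|x\|^2+\sum_j\E|x(j)|^2\le C(N+H(Q|P))$. The drift of $(\sigma,y)$ under $Q$ is $\beta+(b,\sqrt sz)$, and b follows.

By Fernique's theorem the squared $C^{1/4}$ norms of the $z_c$ form a tame family, so c follows from b and \eqref{e:tame}. For d, convexity bounds the relative entropy of the product law with respect to $P$ by $\frac s2\E\|Z-Z'\|^2$, where $Z'$ is an independent copy of $Z$. This is at most $CN$ by \eqref{e:moments} for $Q=P$.
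\end{proof}

We will use \emph{tilings}. An $\ell$-tiling is one of the $\ell^{d+1}$ translates of the partition of $\Z^{d+1}$ into cubes of side $\ell$. A \emph{tile} $\square$ is a non-empty intersection of one of these cubes with $\Gamma$. Its \emph{core} $\Lambda$ consists of those of its cells which are at distance more than $2\rho$ from the complement of the cube. We write $S$ for the set of cells which lie in no core, and $\Av$ for the average over the $\ell$-tilings. There are at most $N$ tiles. For $r\ge1$, a given cell is within distance $r$ of the complement of its cube for a fraction at most $Cr/\ell$ of the tilings.

For a core $\Lambda$, let $\Phi_\Lambda$ be the sum of the $\Phi_c$ for which $U_c$ meets $\Lambda$. Writing $a=\sigma_\Lambda$ and $\eta=(\sigma_{\Gamma\setminus\Lambda},y)$, the conditional law of $a$ given $\eta$ under $P$ is
\[
 \gamma_\Lambda(da\,|\,\eta)=\mathcal Z(\eta)^{-1}e^{-\Phi_\Lambda(a,\eta)}\,\omega^\Lambda(da).
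\]
It depends on $\eta$ only through $\sigma_{\square\setminus\Lambda}$ and $y_\square$. In particular the cores are conditionally independent given $(\sigma_S,y)$. We write $Q\gamma_\Lambda$ for the law obtained from $Q$ by resampling $\sigma_\Lambda$ from $\gamma_\Lambda$, and $Q'$ for the law obtained by resampling all cores. Then
\begin{equation}\label{e:Qprime}
 H(Q'|P)=H\bigl(Q_{\sigma_S,y}\bigm|P_{\sigma_S,y}\bigr)\le H(Q|P).
\end{equation}

\section{Local Equilibrium}
\label{S:local}

We measure the distance of a law from local equilibrium by
\[
 \CD(Q)=\sup\frac1N\sum_\Lambda\|Q-Q\gamma_\Lambda\|_\TV ,
\]
where the sum is over the cores of a tiling and the supremum is over all tilings of all sizes. The following lemma is the only place where the particular form of the dynamics matters. Its proof uses the Gaussian rotation of Maurey and Pisier \cite{Pis86}.

\begin{lemma}\label{L:local}
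Let $Q=\psi^2P$ be a probability measure with $\psi$ in the domain of $\CE$. Then, for every $L>0$,
\[
 \CD(Q)\le Ce^{6L}\Bigl(\frac{\CE(\psi)}N\Bigr)^{1/2}+\frac CL\Bigl(1+\frac{H(Q|P)}N\Bigr).
\]
\end{lemma}

\begin{proof}
Fix a tiling and a core $\Lambda$. Put $\mathbb P=P(d\eta)\,\gamma_\Lambda(da|\eta)\,\gamma_\Lambda(da'|\eta)$. Then
\begin{equation}\label{e:pair}
 \|Q-Q\gamma_\Lambda\|_\TV\le\int|\psi^2(a,\eta)-\psi^2(a',\eta)|\,d\mathbb P .
\end{equation}
For $\vartheta\in[0,\pi/2]$ let $a_\vartheta=a\cos\vartheta+a'\sin\vartheta$. For the cells $c$ which contribute to $\Phi_\Lambda$ define
\[
 \Phi_c^*=\sup_\vartheta|\Phi_c(a_\vartheta,\eta)|,\qquad\Phi_c^\circ=\int|\Phi_c(a,\eta)|\,\omega^\Lambda(da).
\]
When all variables are independent with law $\omega$, the estimate in the proof of Lemma~\ref{L:basic}.a and the Lipschitz property of $f$ and $h$ give
\[
 \|\Phi_c(a_\vartheta,\eta)-\Phi_c(a_{\vartheta'},\eta)\|_{L^p}\le Cp\,|\vartheta-\vartheta'|,\qquad p\ge2.
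\]
We may therefore take a version which is continuous in $\vartheta$, and dyadic chaining gives $\|\Phi_c^*\|_{L^p}\le Cp$. Thus $\Phi_c^*$ is tame, if $a'_{c'}$ is counted among the variables of the cell $c'$. So is $\Phi_c^\circ$, by Jensen's inequality.

Let $A_\Lambda$ be the event $\sum_c(\Phi_c^*+\Phi_c^\circ)\le L$. It is symmetric in $a$ and $a'$. On it $|\Phi_\Lambda(a_\vartheta,\eta)|\le L$ for all $\vartheta$, and $\mathcal Z(\eta)\ge e^{-L}$ by Jensen's inequality.

We first bound the contribution of the complement of $A_\Lambda$ to \eqref{e:pair}. By symmetry it is at most $2\,\mathbb Q(A_\Lambda^c)$, where $\mathbb Q$ is the joint law of a sample from $Q$ and of the resampled values $a'$ in all cores. By the chain rule, \eqref{e:Qprime} and Lemma~\ref{L:basic}.b,
\[
 H\bigl(\mathbb Q\bigm|R\otimes\omega^{\Gamma\setminus S}\bigr)\le H(Q|R)+H(Q'|R)\le C\bigl(N+H(Q|P)\bigr).
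\]
Each cell contributes to at most one $\Phi_\Lambda$. So Markov's inequality and \eqref{e:tame} give
\begin{equation}\label{e:bad}
 \sum_\Lambda\mathbb Q(A_\Lambda^c)\le\frac CL\bigl(N+H(Q|P)\bigr).
\end{equation}

On $A_\Lambda$ we have, for each $\vartheta$,
\begin{equation}\label{e:compare}
 \mathcal Z^{-2}e^{-\Phi_\Lambda(a,\eta)-\Phi_\Lambda(a',\eta)}\le e^{4L}\,\mathcal Z^{-1}e^{-\Phi_\Lambda(a_\vartheta,\eta)} .
\end{equation}
Suppose that $\psi$ is a cylinder function, and let $\nabla_\Lambda$ be the Cameron--Martin gradient in the variables $\sigma_\Lambda$. Under $\omega^\Lambda\otimes\omega^\Lambda$ the variables $a_\vartheta$ and $\partial_\vartheta a_\vartheta$ are independent with law $\omega^\Lambda$. Given $a_\vartheta$, the derivative $\partial_\vartheta\psi^2(a_\vartheta,\eta)$ is therefore centred Gaussian with standard deviation $|\nabla_\Lambda\psi^2|(a_\vartheta,\eta)$. Integrating over $\vartheta$ and using \eqref{e:compare} we find
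\[
 \int_{A_\Lambda}|\psi^2(a,\eta)-\psi^2(a',\eta)|\,d\mathbb P\le\frac\pi2e^{4L}\int|\nabla_\Lambda\psi^2|\,dP\le\pi e^{4L}\|\psi\|_{L^2(P)}\|\nabla_\Lambda\psi\|_{L^2(P)}.
\]
By \eqref{e:inverse}, a shift of $\sigma$ of Cameron--Martin norm one shifts $x$ by a path $g$ with $g(0)=0$, $\|g\|\le2$ and $\|\dot g+g\|\le4$. Hence $\sum_\Lambda|\nabla_\Lambda\psi|^2\le16\scal{\rD\psi,\CG\,\rD\psi}$ for both choices of $\CG$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{e:good}
 \sum_\Lambda\int_{A_\Lambda}|\psi^2(a,\eta)-\psi^2(a',\eta)|\,d\mathbb P\le Ce^{6L}\|\psi\|_{L^2(P)}\sqrt{N\CE(\psi)} .
\end{equation}
Both sides are continuous for the form norm, so \eqref{e:good} holds on the whole domain. Together with \eqref{e:bad} this proves the lemma.
\end{proof}

\begin{proposition}\label{P:local}
Let $Q_\tau$ be the law of the sampler at time $\tau$, started from any law $Q_0$ with $H(Q_0|P)<\infty$. Then $H(Q_\tau|P)\le H(Q_0|P)$ and, for $t\ge2$,
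\[
 \frac1t\int_0^t\CD(Q_\tau)\,d\tau\le\frac C{\log t}\Bigl(1+\frac{H(Q_0|P)}N\Bigr).
\]
In particular $Q_\tau$ is admissible whenever $Q_0$ is.
\end{proposition}

\begin{proof}
Write $Q_\tau=\varrho_\tau P$. If $\varrho_0$ is bounded above and away from zero, then, as for every Dirichlet form,
\[
 \frac d{d\tau}H(Q_\tau|P)=-\CE(\varrho_\tau,\log\varrho_\tau)\le-4\CE(\sqrt{\varrho_\tau}).
\]
Truncation of $\varrho_0$, Fatou's lemma and the lower semicontinuity of $\CE$ give in general
\[
 H(Q_t|P)+4\int_0^t\CE(\sqrt{\varrho_\tau})\,d\tau\le H(Q_0|P).
\]
Now apply Lemma~\ref{L:local} with $L=\frac1{24}\log t$ and use Jensen's inequality.
\end{proof}

\section{Identifying the Equilibrium}
\label{S:ident}

We now show that an admissible law which is close to local equilibrium has the same local statistics as the signal. The first step is that one resampling of large cores removes almost all of the relative entropy.

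\begin{lemma}\label{L:sweep}
If $Q$ is admissible, then the average over $\ell$-tilings satisfies $\Av H(Q'|P)\le CN/\ell$.
\end{lemma}

\begin{proof}
Define a law $\tilde Q$ as follows. The data $y$ have their common law under $P$ and $Q$. Given $y$, the variables $\sigma_S$ and $\sigma_{\Gamma\setminus S}$ are independent, the first having its conditional law under $Q$ and the second its conditional law under $P$. Since $\tilde Q$ and $Q$ agree on $(\sigma_S,y)$, equation \eqref{e:Qprime} gives
\[
 H(Q'|P)\le H(\tilde Q|P)=H(\tilde Q|R)+\tilde Q(\Phi).
\]
By the chain rule,
\[
 H(\tilde Q|R)=H(P_y|R_y)+J_P(\Gamma\setminus S)+J_Q(S)\le H(P|R)+J_Q(S)=-P(\Phi)+J_Q(S).
\]
If $U_c$ does not meet $S$, then $\tilde Q(\Phi_c)=P(\Phi_c)$. Hence
\[
 H(Q'|P)\le J_Q(S)+\sum_{c:\,U_c\cap S\ne\emptyset}\bigl(\tilde Q|\Phi_c|+P|\Phi_c|\bigr).
\]
By \eqref{e:tame} the term belonging to $c$ is at most $C\bigl(1+H(P_{U_c}|R_{U_c})+J_P(U_c)+J_Q(U_c)\bigr)$. These bounds do not depend on the tiling, and by \eqref{e:shearer}, \eqref{e:shearer2} and Lemma~\ref{L:basic}.b their sum over all cells is at most $CN$. Each cell occurs in the sum for a fraction at most $C/\ell$ of the tilings. In the same way \eqref{e:shearer2} gives $\Av J_Q(S)\le CN/\ell$.
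\end{proof}

For a law $Q$, let $\hat Q$ be the law obtained by drawing $\sigma$ from $Q$ and generating fresh data from it according to \eqref{e:model}. For a tile $\square$, let $\square^+$ consist of $\square$ and the cells immediately preceding it in time, so that $z_\square$ is a function of $\sigma_{\square^+}$. Write $\|\cdot\|_\square$ for the total variation norm of the marginal on $(\sigma_{\square^+},y_\square)$. Let
\[
 \mathsf b_\square(Q)=\sup\bigl\{|Q(F(z_\square))-P(F(z_\square))|\,:\,|F|\le1,\ F\text{ is $1$-Lipschitz on }L^2\bigr\}.
\]
Thus $\|Q-\hat Q\|_\square$ measures how far the residual of the sample is from an independent white noise, and $\mathsf b_\square(Q)$ measures how far the law of the sample is from that of the signal. Put $\alpha=1/(2d+3)$.

\begin{lemma}\label{L:ident}
Let $Q$ be admissible. For every $l$-tiling,
\begin{equation}\label{e:white}
 \frac1N\sum_\square\|Q-\hat Q\|_\square\le Cl\,\CD(Q)^\alpha ,
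\end{equation}
and, for every $\eps'\in(0,\frac12)$,
\begin{equation}\label{e:deconv}
 \frac1N\sum_\square\mathsf b_\square(Q)\le\eps'+\exp\bigl((l/\eps')^C\bigr)\,\CD(Q)^\alpha .
\end{equation}
If \eqref{e:C} holds, the right-hand side of \eqref{e:deconv} can be replaced by $Cl\,\CD(Q)^\alpha$.
\end{lemma}

\begin{proof}
Keep the $l$-tiling fixed, and let $Q'$ be defined by a second, random, $\ell$-tiling. If $\square^+$ lies in a core $\Lambda$ of the second tiling, then $\|Q-Q'\|_\square\le\|Q-Q\gamma_\Lambda\|_\TV$. For a given $\square$, there is no such core with probability at most $Cl/\ell$. A core contains at most $\ell^{d+1}$ of the sets $\square^+$. Therefore
\begin{equation}\label{e:QQ}
 \Av\frac1N\sum_\square\|Q-Q'\|_\square\le\frac{Cl}\ell+\ell^{d+1}\CD(Q).
\end{equation}
The chain rule gives $H(Q'|\widehat{Q'})\le H(Q'|P)$, since $\widehat{Q'}$ has the $\sigma$-marginal of $Q'$ and the conditional law of $y$ given $\sigma$ of $P$. Under this conditional law the $y_\square$ are independent. So \eqref{e:shearer}, applied conditionally on $\sigma$, shows that the relative entropies of the marginals on $(\sigma_{\square^+},y_\square)$ add up to at most $H(Q'|P)$. By Pinsker's inequality and Lemma~\ref{L:sweep},
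\[
 \Av\frac1N\sum_\square\|Q'-\widehat{Q'}\|_\square\le\Av\Bigl(\frac{2H(Q'|P)}N\Bigr)^{1/2}\le C\ell^{-1/2}.
\]
Moreover $\|\hat Q-\widehat{Q'}\|_\square\le\|Q-Q'\|_\square$. The left-hand side of \eqref{e:white} is thus at most
\begin{equation}\label{e:optimise}
 C\bigl(l\,\ell^{-1/2}+\ell^{d+1}\CD(Q)\bigr).
\end{equation}
Taking $\ell=\lceil\CD(Q)^{-2\alpha}\rceil$, or $\ell\to\infty$ if $\CD(Q)=0$, gives \eqref{e:white}.

For \eqref{e:deconv} we use a deconvolution kernel as in \cite{SC90}. In a tile $\square$ the range of $\Pi_m$ is a Euclidean space of dimension $n\le kml^{d+1}$. Under both $\hat Q$ and $P$, the statistic $\bar y=s^{-1/2}\Pi_m\dot y_\square$ equals $\Pi_mz_\square$ plus an independent Gaussian vector with covariance $s^{-1}\mathrm{Id}$. Let $\mu$ be the probability density on $\R$ proportional to $(\sin(x/4)/x)^4$. It has finite variance, and its Fourier transform $\hat\mu$ is $C^1$ and supported in $[-1,1]$. For $\nu\ge1$ define $\mathsf k$ by
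\[
 \hat{\mathsf k}(\xi)=\hat\mu(\xi/\nu)\,e^{\xi^2/(2s)}.
\]
Then $\|\mathsf k\|_{L^1}\le C\|\hat{\mathsf k}\|_{H^1}\le e^{C\nu^2}$, and the convolution of $\mathsf k$ with $\mathcal N(0,1/s)$ is $\nu\mu(\nu\,\cdot)$.

Given $F$ as in the definition of $\mathsf b_\square$, restrict it to the range of $\Pi_m$ and put $\tilde F=F*\mathsf k^{\otimes n}$. Then $|\tilde F|\le e^{Cn\nu^2}$ and, under both $\hat Q$ and $P$,
\[
 \bigl|\E[\tilde F(\bar y)\,|\,\sigma]-F(z_\square)\bigr|\le\|z_\square-\Pi_mz_\square\|+C\sqrt n/\nu .
\]
The data have the same law under $P$ and $Q$, so that
\[
 |\hat Q(\tilde F(\bar y))-P(\tilde F(\bar y))|=|\hat Q(\tilde F(\bar y))-Q(\tilde F(\bar y))|\le e^{Cn\nu^2}\|Q-\hat Q\|_\square .
\]
Sum over the tiles and use \eqref{e:moments} and \eqref{e:white}. With $\bar n=kml^{d+1}$ we obtain
\[
 \frac1N\sum_\square\mathsf b_\square(Q)\le Cm^{-1/4}+C\sqrt{\bar n}/\nu+Cl\,e^{C\bar n\nu^2}\CD(Q)^\alpha .
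\]
Choosing $m$ of order $(\eps')^{-4}$ and $\nu$ of order $\sqrt{\bar n}/\eps'$ gives \eqref{e:deconv}.

Under \eqref{e:C} we can use a transport inequality instead, as in \cite{DGW04}. Under $Q'$ the path $x$ solves the signal equation with an additional drift $\beta$, where $\E\|\beta\|^2\le2H(Q'|P)$. Let $X$ solve the signal equation with the same Brownian motion and without this drift. In either case of \eqref{e:C}, Gronwall's lemma gives $\|x-X\|\le C\|\beta\|$. Hence $\sum_\square\mathsf b_\square(Q')\le C(NH(Q'|P))^{1/2}$. Since $\mathsf b_\square(Q)\le\mathsf b_\square(Q')+\|Q-Q'\|_\square$, Lemma~\ref{L:sweep} and \eqref{e:QQ} lead again to the bound \eqref{e:optimise}.
\end{proof}

\section{The Nonlinear Smoother}
\label{S:smoother}

We first consider trigonometric observables
\begin{equation}\label{e:trig}
 \phi_c(z)=\cos\bigl(\scal{\theta_c,z}+\varphi_c\bigr),
\end{equation}
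where $\varphi_c\in\R$ and $\theta_c\in L^2$ is supported in the cells of $U_c$, with $\|\theta_c\|\le\kappa$. For these we prove a bound which holds at every signal-to-noise ratio. Recall the Bayes risk $V$ from \eqref{e:risk}.

\begin{proposition}\label{P:trig}
Let $\phi$ be given by \eqref{e:trig}, let $0<\delta\le1\wedge s_0$ and $\eps\in(0,\frac12)$, and put $A=e^{\kappa^2/\delta}$. For every $s\in[s_0,s_1]$ and every admissible initial law,
\begin{equation}\label{e:master}
 \err_t(\phi)\le6\bigl(V(s-\delta)-V(s+\delta)\bigr)+\eps
\end{equation}
whenever $t\ge\exp\exp\bigl((A/\eps)^C\bigr)$. If \eqref{e:C} holds, then $t\ge\exp\bigl((A/\eps)^C\bigr)$ suffices.
\end{proposition}

The proof rests on the results of the last two sections and on one more lemma. It says that knowing the path on the rim of a tile is worth no more than a slight increase of the signal-to-noise ratio.

Fix an $l$-tiling. If $c$ belongs to the core $\Lambda$ of the tile $\square$, then $\phi_c$ is a function of $z_\square$, and also a function of $\sigma_\square$. Let $q$ be a law for $\sigma$, and generate data from it at a ratio $s'\ge0$. Define
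\[
 v^q_c(s')=\E\Var(\phi_c\,|\,y_\square),\qquad\underline v^q_c(s')=\E\Var(\phi_c\,|\,y_\square,\sigma_{\square\setminus\Lambda}).
\]

\begin{lemma}\label{L:pin}
Let $q$ be the $\sigma$-marginal of an admissible law and let $0\le s'\le s_1$. Then
\[
 \Av\frac1N\sum_{c\notin S}\bigl(v_c^q(s'+\delta)-\underline v_c^q(s')\bigr)\le\frac{CA}l .
\]
\end{lemma}

\begin{proof}
Let $y'$ be a second observation of the same path, at ratio $\delta$ and with independent noise. A linear combination of $y$ and $y'$ is a sufficient statistic and is an observation at ratio $s'+\delta$. Colour the cells by their residues modulo $2\rho+1$, so that the sets $U_c$ of one colour are disjoint. Let $c_1,c_2,\dots$ be the cells of one colour in one core. Write $\chi=\sigma_{\square\setminus\Lambda}$, and let $\CF_i$ be generated by $y_\square$ and by the $y'_{U_{c_j}}$ with $j<i$. For $c=c_i$ we have
\begin{align*}
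 \underline v_c^q(s')&\ge\E\Var(\phi_c\,|\,\CF_i,\chi)\\
 &\ge v_c^q(s'+\delta)-\E\bigl|\E[\phi_c\,|\,\CF_i,\chi]-\E[\phi_c\,|\,\CF_i]\bigr|^2 .
\end{align*}
The random variable
\[
 e^{\|\theta_c\|^2/(2\delta)}\cos\Bigl(\delta^{-1/2}\int\scal{\theta_c,dy'}+\varphi_c\Bigr)
\]
is a function of $y'_{U_c}$ bounded by $\sqrt A$, and its conditional expectation given $\sigma$ and $\CF_i$ is $\phi_c$. It may therefore replace $\phi_c$ in the last term, which by Pinsker's inequality is at most $2A\,I(\chi;y'_{U_c}\,|\,\CF_i)$. By the chain rule these informations add up, over $i$, to at most
\[
 I(\chi;y,y')\le J(\square\setminus\Lambda),
\]
where $J$ is defined as in \eqref{e:shearer2}, with conditioning on $(y,y')$. Summing over colours and tiles and using \eqref{e:shearer2}, we bound the left-hand side of the lemma by $CA\,J(\Gamma)/(Nl)$. Finally, by Lemma~\ref{L:basic},
\[
 J(\Gamma)=H(q|\omega^\Gamma)+I(\sigma;y,y')\le H(q|\omega^\Gamma)+\tfrac12(s'+\delta)\,q\bigl(\|z\|^2\bigr)\le CN.\qedhere
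\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:trig}]
Take a random $l$-tiling. For $c$ in the core $\Lambda$ of $\square$ put
\[
 \bar\phi_c=\int\phi_c\,d\gamma_\Lambda,\qquad\hat\phi_c=P[\phi_c\,|\,y_\square],\qquad\zeta_c=\phi_c-\bar\phi_c .
\]
Note that $\bar\phi_c$ is a function of $(\sigma_{\square\setminus\Lambda},y_\square)$. We decompose
\[
 \phi_c-P[\phi_c\,|\,y]=\zeta_c+(\bar\phi_c-\hat\phi_c)+\bigl(\hat\phi_c-P[\phi_c\,|\,y]\bigr).
\]
The cells of $S$ contribute at most $C/l$ to the error, on average over the tiling. Thus
\begin{equation}\label{e:split}
 \err_t(\phi)\le\frac Cl+3(E_1+E_2+E_3),
\end{equation}
where $E_i$ is $\Av\frac1N\sum_{c\notin S}$ applied to the second moment of the time average of the $i$th term. Write $\Delta=V(s-\delta)-V(s+\delta)$, and let $p$ be the $\sigma$-marginal of $P$.

\smallskip
\emph{The third term.} At any ratio $s'$, the conditional expectation of $\phi_c$ given $(\sigma_{\Gamma\setminus\Lambda},y)$ under the true model depends only on $(\sigma_{\square\setminus\Lambda},y_\square)$. Hence
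\[
 \underline v_c^p(s')\le V_c(s')\le v_c^p(s').
\]
Lemma~\ref{L:pin} with $q=p$ and $s'=s-\delta$ then gives
\begin{equation}\label{e:gap}
 \Av\frac1N\sum_{c\notin S}\bigl(v_c^p(s)-V_c(s+\delta)\bigr)\le\Delta+\frac{CA}l .
\end{equation}
The third term is a function of the data, with second moment $v_c^p(s)-V_c(s)$. Since $V_c$ is non-increasing, $E_3\le\Delta+CA/l$.

\smallskip
\emph{The second term.} Let $Q$ be admissible, with $\sigma$-marginal $q$. Under $Q\gamma_\Lambda$ the function $\bar\phi_c$ is the conditional expectation of $\phi_c$ given $(\sigma_{\Gamma\setminus\Lambda},y)$, and these variables have the same law as under $Q$. Therefore
\begin{align*}
 Q|\bar\phi_c-\hat\phi_c|^2&=(Q\gamma_\Lambda)|\phi_c-\hat\phi_c|^2-(Q\gamma_\Lambda)|\phi_c-\bar\phi_c|^2\\
 &\le\hat Q|\phi_c-\hat\phi_c|^2-\hat Q|\phi_c-\bar\phi_c|^2+8\|Q-Q\gamma_\Lambda\|_\TV+8\|Q-\hat Q\|_\square .
\end{align*}
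Let $F$ be any function of $y_\square$ bounded by $1$, and generate data at a ratio $s'\le s_1+1$. The laws of the data given $z_\square$ and given $z'_\square$ are at total variation distance at most $\sqrt{s'}\|z_\square-z'_\square\|$. So $\E[\,|\phi_c-F|^2\,|\,z_\square]$ is bounded by $4$ and Lipschitz in $z_\square$, with constant $C(1+\kappa)\le CA$. Taking $F=\hat\phi_c$, and also taking the infimum over $F$, we get
\begin{align*}
 \hat Q|\phi_c-\hat\phi_c|^2&\le v_c^p(s)+CA\,\mathsf b_\square(Q),\\
 v_c^q(s+\delta)&\ge v_c^p(s+\delta)-CA\,\mathsf b_\square(Q)\ge V_c(s+\delta)-CA\,\mathsf b_\square(Q).
\end{align*}
Moreover $\hat Q|\phi_c-\bar\phi_c|^2\ge\underline v_c^q(s)$. We combine these bounds with Lemma~\ref{L:pin} for $s'=s$ and with \eqref{e:gap}. As a tile has at most $l^{d+1}$ cells,
\[
 \Av\frac1N\sum_{c\notin S}Q|\bar\phi_c-\hat\phi_c|^2\le\Delta+\frac{CA}l+CAl^{d+1}\Bigl(\CD(Q)+\Av\frac1N\sum_\square\bigl(\|Q-\hat Q\|_\square+\mathsf b_\square(Q)\bigr)\Bigr).
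\]
Apply this to $Q=Q_\tau$ and average over $\tau\in[0,t]$. Lemma~\ref{L:ident}, Proposition~\ref{P:local} and Jensen's inequality give
\begin{equation}\label{e:E2}
 E_2\le\Delta+\frac{CA}l+CAl^{d+1}\Bigl(\eps'+\frac{\exp\bigl((l/\eps')^C\bigr)}{(\log t)^\alpha}\Bigr).
\end{equation}
Under \eqref{e:C} the last bracket can be replaced by $l(\log t)^{-\alpha}$.

\smallskip
\emph{The first term.} Fix the tiling and a time $\tau_0$, and write $\zeta_c(\tau)$ for the value of $\zeta_c$ at time $\tau$. Since $|\zeta_c|\le2$, we can use auxiliary randomness to draw signs $\xi=(\xi_c)_{c\notin S}$ such that $2\xi_c$ has conditional mean $\zeta_c(\tau_0)$ given the trajectory, and such that $\xi$ depends on the trajectory only through its state at time $\tau_0$. Let $Q^\xi_\tau$ be the conditional law of the state at time $\tau_0+\tau$ given $\xi$. By the Markov property it is the law of the sampler started from $Q_0^\xi$. Since $\xi$ takes at most $2^N$ values,
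\[
 \E H(Q_0^\xi|P)\le H(Q_{\tau_0}|P)+N\log2\le CN .
\]
The function $\zeta_c$ has mean zero under $Q_\tau^\xi\gamma_\Lambda$. Hence
\[
 |\E\,\zeta_c(\tau_0)\zeta_c(\tau_0+\tau)|=2\,|\E\,\xi_cQ_\tau^\xi(\zeta_c)|\le4\,\E\|Q_\tau^\xi-Q_\tau^\xi\gamma_\Lambda\|_\TV .
\]
Sum over $c$, apply Proposition~\ref{P:local} to each $Q_0^\xi$, and integrate over $\tau_0\in[0,t]$. This gives $E_1\le Cl^{d+1}/\log t$.

\smallskip
To conclude, insert the three bounds into \eqref{e:split}. Choose $l$ of order $A/\eps$, and then $\eps'$ of order $\eps/(Al^{d+1})$. The remaining terms are at most $\eps/2$ once $\log\log t\ge(A/\eps)^C$, and under \eqref{e:C} once $\log t\ge(A/\eps)^C$.
\end{proof}

Since $V$ is non-negative and non-increasing, the first term in \eqref{e:master} is small for most $s$:
\begin{equation}\label{e:most}
 \int_{s_0}^{s_1}\bigl(V(s-\delta)-V(s+\delta)\bigr)\,ds\le2\delta\,V(0).
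\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\eps_1>0$. We approximate $\phi_c$ in three steps. First replace its argument by the projection under $\Pi_m$. Then multiply by a Lipschitz cut-off equal to $1$ on a large cube, and extend periodically. Finally take a Fej\'er mean. The result is a function
\[
 \tilde\phi_c=\sum_{i=1}^n\lambda_{c,i}\,\phi_c^i,\qquad|\lambda_{c,i}|\le2,\qquad|\tilde\phi_c|\le1,
\]
where each family $\phi^i$ has the form \eqref{e:trig}. By \eqref{e:moments} the parameters can be chosen so that
\[
 \frac1N\sum_cQ|\phi_c-\tilde\phi_c|^2\le\eps_1
\]
for every admissible $Q$, with $n$ and $\kappa$ depending only on $\eps_1$ and the structural constants. This applies to $P$ and to all $Q_\tau$, so
\[
 \err_t(\phi)\le C\eps_1+Cn\sum_{i=1}^n\err_t(\phi^i).
\]
Let $V^i\le1$ be the Bayes risk of $\phi^i$, and let $\mathcal S$ be the set of $s\in[s_0,s_1]$ at which $V^i(s-\delta)-V^i(s+\delta)>\sqrt\delta$ for some $i$. By \eqref{e:most} it has measure at most $2n\sqrt\delta$. Outside $\mathcal S$, Proposition~\ref{P:trig} gives $\err_t(\phi^i)\le7\sqrt\delta$ for all $t$ beyond a time determined by $\delta$, $\kappa$ and the structural constants. It remains to choose first $\eps_1$ and then $\delta$ small enough.
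\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mean}]
Let $e_1,\dots,e_{km}$ be an orthonormal basis of the range of $\Pi_m$ in one cell. For small $\lambda>0$ put $\phi_c^i=\sin(\lambda\scal{e_i,z_c})$. By \eqref{e:moments} and the inequality $|a-\sin a|\le a^2$, the left-hand side of \eqref{e:mean} is at most
\[
 Cm^{-1/4}+Cm\lambda+\frac1\lambda\sum_{i=1}^{km}\err_t(\phi^i)^{1/2}.
\]
We apply Proposition~\ref{P:trig} with $\kappa=\lambda$, $\delta=\lambda^2$ and accuracy $\lambda^3$, so that $A=e$. By \eqref{e:moments} we have $V^i(0)\le C\lambda^2$. So \eqref{e:most} shows that, outside a set of measure at most $Cm\lambda$, one has $V^i(s-\delta)-V^i(s+\delta)\le\lambda^3$ for all $i$. There the left-hand side of \eqref{e:mean} is at most $C(m^{-1/4}+m\lambda^{1/2})$, provided that $\log\log t\ge\lambda^{-C}$, or $\log t\ge\lambda^{-C}$ under \eqref{e:C}. Now take $m$ of order $\eps^{-4}$ and $\lambda$ of order $\eps^{10}$.
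\end{proof}

\begin{remark}
Proposition~\ref{P:trig} explains the exceptional set. Suppose that along a sequence of growing problems the Bayes risk $V$ converges pointwise. The limit is monotone, and at each of its continuity points $\err_t(\phi)\to0$ as $t$ and the size of the problem tend to infinity, at arbitrary relative speeds. Only the jumps of the limit are left out. There are at most countably many, and they are first order phase transitions of the statistical problem.
\end{remark}

\section{A Metropolis Algorithm of Linear Cost}
\label{S:metropolis}

It was observed in \cite[section~5]{HSVW05} that a suitable discretisation of the preconditioned SPDE for a Gaussian measure produces independent samples, which can serve as Metropolis proposals. We use such proposals in one cell at a time.

Give each cell an independent Poisson clock of rate one. When the clock of $c$ rings, draw a new path $\sigma_c'$ from $\omega$ and let $\sigma^c$ be $\sigma$ with $\sigma_c$ replaced by $\sigma_c'$. Accept the proposal with probability
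\[
 \mathsf a_c=1\wedge\exp\bigl(\Phi(\sigma,y)-\Phi(\sigma^c,y)\bigr).
\]
By \eqref{e:inverse} a move changes one component of $x$ on a time interval of length at most two. Computing $\mathsf a_c$ requires a bounded number of the terms \eqref{e:Phi}. The expected number of updates up to time $t$ is $tN$.

\begin{theorem}\label{T:metropolis}
Theorems~\ref{T:main} and~\ref{T:mean} and Proposition~\ref{P:trig} hold with this process in place of the sampler.
\end{theorem}

\begin{proof}
The measure $\mathbb J_c=\mathsf a_c\,P(d\sigma,dy)\,\omega(d\sigma'_c)$ has mass at most one and is symmetric under the exchange of $\sigma$ and $\sigma^c$. The process is $P$-symmetric and leaves $y$ fixed. Its Dirichlet form is $\CE=\sum_c\CE_c$, where
\[
 \CE_c(\psi)=\frac12\int\bigl(\psi(\sigma^c,y)-\psi(\sigma,y)\bigr)^2\,d\mathbb J_c .
\]
It is enough to prove Lemma~\ref{L:local} for this form.

In the proof of that lemma, redefine $\Phi_c^*$ as the maximum of $|\Phi_c|$ over all ways of choosing either $a$ or $a'$ in each cell of $U_c\cap\Lambda$. There are boundedly many choices, so $\Phi_c^*$ is tame and \eqref{e:bad} holds as before. Enumerate $\Lambda$ as $c_1,c_2,\dots$, and let $a^i$ agree with $a'$ on $c_1,\dots,c_i$ and with $a$ elsewhere. On $A_\Lambda$, the bound \eqref{e:compare} holds with $a^{i-1}$ in place of $a_\vartheta$, and the move from $a^{i-1}$ to $a^i$ has acceptance probability at least $e^{-2L}$. Under $\omega^\Lambda\otimes\omega^\Lambda$ the pair $(a^{i-1},a'_{c_i})$ has law $\omega^\Lambda\otimes\omega$. Therefore
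\begin{align*}
 \int_{A_\Lambda}|\psi^2(a^{i-1},\eta)-\psi^2(a^i,\eta)|\,d\mathbb P
 &\le e^{6L}\int|\psi^2(\sigma,y)-\psi^2(\sigma^{c_i},y)|\,d\mathbb J_{c_i}\\
 &\le2e^{6L}\|\psi\|_{L^2(P)}\bigl(2\CE_{c_i}(\psi)\bigr)^{1/2}.
\end{align*}
Summing over $i$ and over the cores, and using the Cauchy--Schwarz inequality, gives \eqref{e:good}.
\end{proof}

For a fixed accuracy, the number of updates is thus proportional to $|G|\,T$, which is also the order of the cost of simulating the signal once. We count operations on paths over a unit time interval, and do not analyse their further discretisation in $u$.

\section{Conclusions}
\label{S:conc}

For locally interacting signals, the time which the path sampling SPDE needs to compute local posterior expectations, to a given average accuracy and at most signal-to-noise ratios, does not grow with the number of components or with the length of the window. The known dimension-free results for such problems assume weak coupling or convexity. We used instead the fact that the data come from the model, which forces every local equilibrium of the sampler to reproduce the statistics of the observed signal.

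Several questions remain. Our running times are exponential or worse in the inverse accuracy, and it would be valuable to know for which models they can be made polynomial. The theorems concern functions of the observed quantities $h_v(X_v)$. The example in \cite[section~3]{RvH15b}, where a hidden component acquires long range order under conditioning, suggests that an observability condition is needed to go further. Finally, we have assumed additive noise and a Lipschitz drift, which leaves out models with quadratic advection.

\end{document}
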